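# Equidimensional representations in positive characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected linear algebraic group over an algebraically closed field $k$, and let $V$ be a finite dimensional $G$-module whose ring of invariants is finitely generated. Put $V/\!/G:=\operatorname{Spec}k[V]^G$. The module is called *equidimensional* if all fibers of $\pi:V\to V/\!/G$ have the same dimension, and *cofree* if $k[V]$ is a free $k[V]^G$-module. A cofree module is equidimensional and its invariants form a polynomial ring. The "Russian conjecture" predicts that every equidimensional module is cofree. It was stated over $\mathbb C$, by Popov [Po] for semisimple groups and by Kac [Ka] for all connected groups. Here we decide it in positive characteristic.

In characteristic zero the conjecture was verified for simple groups, for irreducible modules of semisimple groups [Li], and for tori [We]; see [PV] §8.7 for a survey. Very recently Liu [Liu] proved it in general. He deduces it from a structure theorem for finite images of smooth varieties, also obtained by Xu [Xu], along lines suggested by Gurjar. That structure theorem remains true in characteristic $p$ for finite morphisms of degree prime to $p$, and [Liu] also contains an application to representations in positive characteristic. We make no tameness assumption.

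The answer turns out to depend on the dimension of the quotient. Our first result is positive.

**1.1. Theorem.** *Let $k$ have any characteristic. Every equidimensional module $V$ of a connected group $G$ with $\dim V/\!/G\le2$ is cofree.*

The proof also extends to all characteristics a theorem of Kempf [Ke]: a two-dimensional quotient of a module by a connected semisimple group is an affine plane (Corollary 3.2). The bound in Theorem 1.1 is sharp for every prime.

**1.2. Theorem.** *Let $\operatorname{char}k=p>0$ and let $m\ge2$ be prime to $p$. Then there is a connected group $G$ and an equidimensional $G$-module $V$ with*
$$k[V]^G\cong k[a,b,c,d]/(c^m-b^p-a^pd).\tag{1.1}$$
*In particular, for each $r\ge3$ there is an equidimensional module of a connected group which has an $r$-dimensional quotient and is not cofree.*

The groups in Theorem 1.2 are not reductive. But Popov's original form of the conjecture fails too, even for irreducible modules of simple groups.

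**1.3. Theorem.** *Let $\operatorname{char}k=p>0$ and $n=pm$ with $n-m\ge4$. If $p=2$, assume that $m$ is even. Let $G=SL_n$ and $V=\mathfrak{sl}_n/k\cdot1$.*

*i) The module $V$ is irreducible and equidimensional, and $\dim V/\!/G=n-2$. Each fiber of $\pi$ is irreducible and consists of finitely many orbits.*

*ii) No $n-2$ invariants separate the fibers of $\pi$. In particular, $V$ is not cofree.*

*iii) The depth of $k[V]^G$ is at most $m+2$. Thus this ring is not Cohen–Macaulay if $n-m\ge5$.*

The proofs run as follows. For Theorem 1.1 we show that the invariants are generated by roots of the members of a pencil. This is the pattern of Mori's classification of graded factorial surfaces [Mo]. The Wronskian argument of Mason and Stothers then leaves only the icosahedral relation, which is excluded separately for $p\le5$ and for the other characteristics.

Theorem 1.2 rests on the fact that the homogeneous space $\mathbf G_a/\alpha_p$ is an affine line. Consequently, the invariants of an $\alpha_p$-action which extends to $\mathbf G_a$ are the invariants of a *connected* group acting on an affine space. That action is not linear, and the main step is a procedure which makes it linear without changing the invariants or losing equidimensionality (Proposition 4.1). The general idea of linearizing an action by enlarging the group and the space was used by A'Campo-Neuen [AN] for Roberts' counterexample to Hilbert's fourteenth problem.

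Theorem 1.3 is a combination of known ingredients. One is a Chevalley restriction theorem in bad characteristic (compare [CR]). The other is the failure of polynomiality for some modular reflection representations of $S_n$ (see [KM]). We give a short direct proof, using Hartshorne's connectedness theorem in the manner of Dufresne [Du].

**Remark:** For $n=p=5$ the quotient in Theorem 1.3 has dimension three. So in characteristic $5$ the bound of Theorem 1.1 is sharp even for simple groups. For $p\ne5$ we do not determine the smallest dimension of the quotient in a *reductive* counterexample.

**Notation:** The field $k$ is algebraically closed of characteristic $p\ge0$. Algebraic groups are linear and reduced. The only non-reduced group schemes which occur are the kernels $\alpha_q\subset\mathbf G_a$ of $t\mapsto t^q$, where $q$ is a power of $p$.

## 2. Graded affine spaces and null cones

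A *graded affine space* is a finite dimensional vector space $E=\bigoplus_{j\ge1}E_j$, with $\mathbf G_m$ acting on $E_j$ by weight $j$. Thus $k[E]$ is a positively graded polynomial ring. A morphism of such spaces is *graded* if it is $\mathbf G_m$-equivariant. If $E=E_1$, the graded automorphisms of $E$ are the linear ones.

Let $A\subseteq k[E]$ be a graded subalgebra. Its *null cone* $N\subseteq E$ is the zero set of the homogeneous elements of $A$ of positive degree. We recall a standard criterion.

**2.1. Lemma.** *Let $A$ be finitely generated of dimension $r$. Then all fibers of $\pi:E\to\operatorname{Spec}A$ have the same dimension if and only if $\operatorname{codim}N\ge r$.*

*Proof:* Necessity is clear, since $N$ is a fiber. Conversely, let $f_1,\dots,f_r$ be a homogeneous system of parameters of $A$. Its zero set is $N$. If $\operatorname{codim}N\ge r$, it can be completed by elements $g_1,\dots,g_s$ to a homogeneous system of parameters of $k[E]$, where $s=\dim E-r$. Then
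$$(\pi,g_1,\dots,g_s):E\to\operatorname{Spec}A\times\mathbf A^s$$
is finite, hence surjective for reasons of dimension. So every fiber of $\pi$ has dimension $s$. ∎

If $k[E]$ is free over such an algebra $A$, then $A$ is regular by faithful flatness, hence a polynomial ring. In the other direction, $k[E]$ is free over any subalgebra generated by a homogeneous regular sequence.

Finally, let a connected group $G$ act on $E$. Then $k[E]^G$ is integrally closed in $k[E]$: an element which is integral over $k[E]^G$ has a finite orbit, so it is fixed.

## 3. Quotients of dimension at most two

Groups play no role in the main step.

**3.1. Proposition.** *Let $R=k[E]$, and let $A\subseteq R$ be a graded subalgebra of transcendence degree two which is integrally closed in $R$. Assume that $A$ contains two non-constant homogeneous elements which are coprime in $R$. Then $A$ is generated by two such elements. In particular, $A$ is a polynomial ring and $R$ is free over $A$.*

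*Proof:* Let $K_0$ be the field of quotients of homogeneous elements of $A$ of equal degree. It has transcendence degree one and lies in a rational function field. By Lüroth's theorem, $K_0=k(s)$. Write $s=P/Q$, where $P,Q\in R$ are coprime and homogeneous of the same degree $d>0$. We call the non-zero linear combinations of $P$ and $Q$, taken up to scalars, the *members* of the pencil. Distinct members are coprime.

We first show that $P,Q\in A$. Let $a,b\in A$ be as in the hypothesis. Passing to powers, we may assume that they have the same degree. Then
$$a/b=F_1(P,Q)/F_2(P,Q)$$
with coprime binary forms $F_1,F_2$ of the same positive degree. Both fractions are in lowest terms in $R$. So, after scaling, $a=F_1(P,Q)$ and $b=F_2(P,Q)$. Since $F_1$ and $F_2$ have no common zero except the origin, $P$ and $Q$ are integral over $k[a,b]$. Hence they lie in $A$.

Write each member as $\ell=x_\ell^{e_\ell}$, where $x_\ell\in R$ is not a proper power. Then $x_\ell\in A$. We claim that these elements generate $A$. Let $f\in A$ be non-zero and homogeneous of degree $j$. Since $f^d/Q^j\in k(s)$, we have up to a scalar
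$$f^d=\prod_\ell\ell^{\,m_\ell}=\prod_\ell x_\ell^{\,e_\ell m_\ell}\tag{3.1}$$
with integers $m_\ell$. They are non-negative because $f$ is a polynomial. The multiplicities of the prime factors of $x_\ell$ have greatest common divisor one. Therefore $d$ divides each $e_\ell m_\ell$, and $f$ is a scalar multiple of a monomial in the $x_\ell$. This proves the claim.

The numbers $e_\ell$ are pairwise coprime. Indeed, if $e$ divides both $e_\ell$ and $e_{\ell'}$, where $\ell\neq\ell'$, then $\ell/\ell'$ is an $e$-th power in $K_0$. But $\ell/\ell'$ generates $K_0$, so $e=1$.

Suppose that at most two members have $e_\ell>1$. Choose a basis $\ell,\ell'$ of the pencil which includes them. Then $A=k[x_\ell,x_{\ell'}]$, and we are done.

It remains to exclude the existence of three members with $e_\ell>1$. After scaling, any three such members give a relation
$$f^\alpha+g^\beta+h^\gamma=0\tag{3.2}$$
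of degree $d$. Here $f,g,h$ are pairwise coprime and not proper powers, and $\alpha,\beta,\gamma\ge2$ are pairwise coprime. The fraction $f^\alpha/g^\beta$ is non-constant. If $p>0$, it is not a $p$-th power in $k(E)$, since $p$ does not divide both $\alpha$ and $\beta$. Thus there is a partial derivative $\partial$ of $R$ with
$$\Delta:=g^\beta\,\partial(f^\alpha)-f^\alpha\,\partial(g^\beta)\ne0.$$
The degree of $\Delta$ is less than $2d$. By (3.2), $\Delta$ is divisible by $f^{\alpha-1}g^{\beta-1}h^{\gamma-1}$. Comparing degrees gives
$$\frac1\alpha+\frac1\beta+\frac1\gamma>1.$$
Hence $\{\alpha,\beta,\gamma\}=\{2,3,5\}$. Since this holds for every triple, exactly three members have $e_\ell>1$, and $A=k[f,g,h]$.

Assume first that $p\in\{2,3,5\}$, say $\alpha=p$. As $h$ is not a $p$-th power, there is a partial derivative with $\partial h\ne0$. From (3.2) we get
$$\beta g^{\beta-1}\partial g=-\gamma h^{\gamma-1}\partial h.$$
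Since $\gamma$ is prime to $p$, the element $g^{\beta-1}$ divides $\partial h$. Thus $d-d/\beta<d/\gamma$, which is impossible for $\beta,\gamma\ge2$.

Now assume $p\notin\{2,3,5\}$, and let $(\alpha,\beta,\gamma)=(2,3,5)$. The binary icosahedral group $\Gamma\subset SL_2(k)$ has order $120$, which is invertible in $k$. It acts freely on $\mathbf A^2\setminus\{0\}$. Its invariants are generated by Klein's forms of degrees $30$, $20$, $12$, and these identify $\mathbf A^2/\Gamma$ with the surface $x^2+y^3+z^5=0$ (see [Ar] for $p>5$). So $(f,g,h)$ is a morphism $E\to\mathbf A^2/\Gamma$. The preimage $N$ of the vertex has codimension two.

Pull back the $\Gamma$-torsor $\mathbf A^2\setminus\{0\}$ to $E\setminus N$. By purity of the branch locus it extends to $E$. An affine space has no non-trivial connected étale Galois covering of degree invertible in $k$ (see [SGA] X and XIII for both facts). So the torsor has a section. Its coordinates extend over $N$ to elements $u,v\in R$, and $f,g,h$ are Klein's forms in $u$ and $v$.

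In particular, $u$ and $v$ vanish at the origin and are integral over $A$. Hence they lie in $A=k[f,g,h]$, and all their homogeneous components have degree at least $d/5$. But $h$ has degree $d/5$ and is a form of degree $12$ in $u$ and $v$. This is a contradiction. ∎

*Proof of Theorem 1.1:* The algebra $A=k[V]^G$ is integrally closed in $k[V]$. Let $r$ be its dimension. For $r=0$ there is nothing to prove.

If $r=1$, choose a non-constant homogeneous $x\in A$ which is not a proper power in $k[V]$. For any non-zero homogeneous $f\in A$, the fraction $f^{\deg x}/x^{\deg f}$ is constant. So $f$ is a scalar multiple of a power of $x$, and $A=k[x]$.

If $r=2$, a homogeneous system of parameters of $A$ cuts out the null cone, which has codimension two. Its two elements are therefore coprime, and Proposition 3.1 applies. ∎

For groups without characters, neither equidimensionality nor finite generation has to be assumed.

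**3.2. Corollary.** *Let a connected group $G$ without non-trivial characters act on a graded affine space $E$. Assume that $k[E]^G$ is a graded subalgebra of transcendence degree two. Then $k[E]^G$ is a polynomial ring in two variables, and $k[E]$ is free over it.*

*Proof:* The prime factors of an invariant are semi-invariants, hence invariants. Choose two algebraically independent homogeneous invariants. Among their prime factors there are two which are not proportional. Now apply Proposition 3.1. ∎

## 4. Linearization of graded actions

The following construction works in any characteristic.

**4.1. Proposition.** *Let a connected group $H$ act by graded automorphisms on a graded affine space $E$ with $\dim E_1\ge2$. Let $N$ be the null cone of $k[E]^H$. Then there are a connected group $G$, a $G$-module $V$, and a dominant graded morphism $\rho:V\to E$ such that*

*i) $k[V]^G=\rho^*k[E]^H$;*

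*ii) $\operatorname{codim}_V\rho^{-1}(N)\ge\min(\operatorname{codim}_EN,\ \dim E_1)$.*

*Proof:* We use induction on the number of weights $j\ge2$ with $E_j\ne0$. If there is none, the action is already linear. Otherwise let $j$ be the smallest one, and write
$$E=U\oplus E_j\oplus E_{>j},\qquad U:=E_1.$$
An element $\gamma\in H$ acts by
$$\gamma(u,e,y)=\bigl(gu,\ he+\varphi(u),\ \gamma_>(u,e,y)\bigr).\tag{4.1}$$
Here $g\in GL(U)$, $h\in GL(E_j)$, and $\varphi:U\to E_j$ is a homogeneous polynomial map of degree $j$. All of these depend on $\gamma$.

Let $M$ be the vector space of homogeneous polynomial maps $U\to E_j$ of degree $j-1$. Put $E':=U\oplus M\oplus E_{>j}$, where $U\oplus M$ has weight one. Then
$$\rho':E'\to E:\ (u,w,y)\mapsto(u,w(u),y)$$
is graded. Over the open set $E^0:=\{u\ne0\}$ it is a locally trivial bundle of affine spaces.

Let $H'\subseteq H\times GL(U\oplus M)$ consist of the pairs $(\gamma,\lambda)$ with
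$$\lambda(u,w)=\bigl(gu,\ h\circ w\circ g^{-1}+\beta(u)\bigr),\tag{4.2}$$
where $\beta:U\to M$ is linear and satisfies
$$\beta(u)(gu)=\varphi(u)\quad\text{for all }u\in U.\tag{4.3}$$
Condition (4.3) says exactly that the map $(u,w)\mapsto(u,w(u))$ intertwines $\lambda$ with the action of $\gamma$ on $U\oplus E_j$. Hence $H'$ is a closed subgroup. It acts on $E'$ by graded automorphisms:
$$(\gamma,\lambda)\cdot(u,w,y)=\bigl(\lambda(u,w),\ \gamma_>(u,w(u),y)\bigr).$$
The morphism $\rho'$ is equivariant with respect to the projection $H'\to H$.

Every monomial of degree $j$ is a linear form times a monomial of degree $j-1$. So (4.3) has a solution for every $\gamma$, and $H'\to H$ is surjective. Its kernel is the vector group
$$K:=\{\beta\in\operatorname{Hom}(U,M)\mid\beta(u)(u)=0\text{ for all }u\}.$$
Thus $H'$ is connected.

We claim that $K$ is transitive on the fibers of $\rho'$ over $E^0$. Let $u_0\ne0$, and let $w\in M$ satisfy $w(u_0)=0$. We need $\beta\in K$ with $\beta(u_0)=w$. Write $w=\sum_i\xi_iw_i$, where the $\xi_i\in U^*$ vanish at $u_0$ and the $w_i:U\to E_j$ are homogeneous of degree $j-2$. Choose $\eta\in U^*$ with $\eta(u_0)=1$. Then
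$$\beta(u):=\sum_i\bigl(\eta(u)\,\xi_i-\xi_i(u)\,\eta\bigr)\,w_i$$
has the required properties.

By the claim, every $K$-invariant function on $E'$ descends to a regular function on $E^0$. This function extends to $E$, because $\dim U\ge2$. Therefore
$$k[E']^K=\rho'^*k[E]\qquad\text{and}\qquad k[E']^{H'}=\rho'^*k[E]^H.$$

The null cone of $k[E']^{H'}$ is $\rho'^{-1}(N)$. Its part over $E^0$ has codimension at least $\operatorname{codim}_EN$. The rest lies in $\{u=0\}$, which has codimension $\dim E_1$. Finally, $E'$ has one weight fewer than $E$, and $\dim E'_1\ge\dim E_1$. We conclude by applying the induction hypothesis to $H'$ and $E'$. ∎

## 5. The counterexample in dimension three

From now on let $p>0$. Let $W$ be a graded affine space. We call an action of $\mathbf G_a$ on $W$ *homogeneous of weight* $w\ge1$ if the action map $\mathbf G_a\times W\to W$ is graded when $\mathbf G_a$ is given weight $w$.

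**5.1. Proposition.** *Let $\mathbf G_a$ act on $W$ homogeneously of weight $w\ge1$, and let $q$ be a power of $p$. Then there is an equidimensional module $V$ of a connected group $G$ with $k[V]^G\cong k[W]^{\alpha_q}$.*

*Proof:* Put $r:=\dim W$. The algebra $k[W]^{\alpha_q}$ is graded and contains all $q$-th powers. Hence it is finitely generated of dimension $r$, and its null cone is $\{0\}$.

Let $\widetilde W:=\mathbf A^1\times W$, where the first factor has weight $qw$. Let $\mathbf G_a$ act by
$$t\cdot(z,y)=(z+t^q,\ t\cdot y).$$
The morphism
$$\mathbf G_a\times W\to\widetilde W:\ (t,y)\mapsto(t^q,\ t\cdot y)$$
is an $\alpha_q$-torsor. It is equivariant for translation on the first factor of the source. Therefore restriction to $\{0\}\times W$ is an isomorphism of graded algebras
$$k[\widetilde W]^{\mathbf G_a}\xrightarrow{\ \sim\ }k[W]^{\alpha_q}.\tag{5.1}$$
Every orbit in $\widetilde W$ meets $\{0\}\times W$. So the null cone $\widetilde N$ of the left hand side is the orbit of the origin. It has codimension $r$.

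The group $\mathbf G_a$ does not act by graded automorphisms. To correct this, choose a vector space $X$ of dimension $\max(r,2)$, give it weight one, and put $E:=X\times\widetilde W$. Let $L$ be the vector group of forms of degree $w$ on $X$, and let $H:=L\rtimes SL(X)$. We let $SL(X)$ act on the first factor of $E$ only, and we let $\xi\in L$ act by
$$\xi\cdot(x,\tilde y)=(x,\ \xi(x)\cdot\tilde y).$$
This is an action of the connected group $H$ by graded automorphisms. Since $SL(X)$ has a dense orbit in $X$, we have
$$k[E]^H=k[\widetilde W]^{\mathbf G_a}.$$
The null cone is $X\times\widetilde N$, which has codimension $r$. Moreover $\dim E_1\ge\max(r,2)$.

Proposition 4.1 now yields a $G$-module $V$ with the same ring of invariants, whose null cone has codimension at least $r$. By Lemma 2.1, $V$ is equidimensional. ∎

*Proof of Theorem 1.2:* Let $W=\mathbf A^3$, with coordinates $y_1,y_2,y_3$ of weights $1$, $2$, $2m-1$. Define
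$$t\cdot(y_1,y_2,y_3)=\Bigl(y_1,\ \ y_2+ty_1,\ \ y_3+\frac{(y_2+ty_1)^m-y_2^m}{y_1}\Bigr).\tag{5.2}$$
These maps are polynomial and fix $y_1$ and $y_2^m-y_1y_3$. It follows that they form an action of $\mathbf G_a$, which is homogeneous of weight one. The invariants of $\alpha_p$ are the kernel of the derivation
$$D=y_1\frac\partial{\partial y_2}+my_2^{m-1}\frac\partial{\partial y_3}.$$
This kernel contains the algebra $B$ generated by
$$a=y_1,\qquad b=y_2^m-y_1y_3,\qquad c=y_2^p,\qquad d=y_3^p.$$

These elements satisfy $c^m-b^p-a^pd=0$. This polynomial is irreducible, being linear in $d$ with coprime coefficients. Since $k[W]$ is finite over $B$, we have $\dim B=3$. So $B$ is the ring in (1.1). As $m\ge2$ is prime to $p$, its singular locus is the line $a=b=c=0$. Thus $B$ is not regular, but it is normal by Serre's criterion.

The field $k(W)$ is obtained from the quotient field of $B$ by adjoining $y_2$. So this extension has degree at most $p$, and it is purely inseparable. Since $D\ne0$, the rings $B$ and $\ker D$ have the same quotient field. As $\ker D$ is integral over the normal ring $B$, we obtain $B=\ker D=k[W]^{\alpha_p}$.

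Proposition 5.1 gives an equidimensional module with ring of invariants $B$. It is not cofree, because $B$ is not regular. Adding a trivial module of dimension $r-3$ proves the last assertion. ∎

## 6. The counterexample for simple groups

We keep the hypotheses of Theorem 1.3. Let $\mathfrak t\subset\mathfrak{sl}_n$ be the space of diagonal matrices of trace zero, and put
$$\mathfrak a:=\mathfrak t/k\cdot1\subset V,\qquad r:=\dim\mathfrak a=n-2.$$

**6.1. Lemma.** *Restriction induces an isomorphism $k[V]^G\cong k[\mathfrak a]^{S_n}$.*

*Proof:* Let $e_2,\dots,e_n$ be the coefficients of the characteristic polynomial. Their restrictions to $\mathfrak t$ form a homogeneous system of parameters whose degrees have product $n!$. Since $n\ge3$, the group $S_n$ acts faithfully on $\mathfrak t$. Hence $k[\mathfrak t]^{S_n}$ is finite and birational over the normal ring $k[e_2,\dots,e_n]$, so the two rings coincide.

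Thus the restriction map $k[\mathfrak{sl}_n]^G\to k[\mathfrak t]^{S_n}$ is surjective. It is injective because the diagonalizable matrices are dense in $\mathfrak{sl}_n$. It commutes with translation by scalar matrices. Taking invariants under these translations gives the assertion. ∎

Next we study isotropy groups in $\mathfrak a$. Index the diagonal entries by pairs $(j,i)$ with $1\le j\le m$ and $i\in\mathbf F_p$. Let $C\subset S_n$ be the group of order $p$ generated by $(j,i)\mapsto(j,i+1)$.

**6.2. Lemma.** *The fixed space $\mathfrak a^C$ has dimension $m$. It contains a point $v$ whose isotropy group in $S_n$ equals $C$.*

*Proof:* A diagonal matrix is fixed by $C$ modulo scalars if and only if its entries have the form $a_j+ib$, with $a_1,\dots,a_m,b\in k$. The trace of such a matrix is $mb\sum_{i\in\mathbf F_p}i$. This vanishes, because $p$ is odd or $m$ is even. After dividing by the scalars we get $\dim\mathfrak a^C=m$.

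Let $v$ be given by $b=1$ and general $a_j$. Its entries are distinct, and they form the set $\Omega=\bigcup_j(a_j+\mathbf F_p)$. So its isotropy group is identified with the group of all $c\in k$ such that $\Omega+c=\Omega$.

Suppose that such a $c$ does not lie in $\mathbf F_p$. Then it induces a fixed point free permutation $\tau$ of $\{1,\dots,m\}$ with
$$a_{\tau(j)}-a_j\equiv c\pmod{\mathbf F_p}\quad\text{for all }j.\tag{6.1}$$
For $m=1$ there is no such permutation. For $m=2$ the prime $p$ is odd, and (6.1) gives $2(a_1-a_2)\in\mathbf F_p$. For $m\ge3$ choose $j\notin\{1,\tau(1)\}$. Then
$$a_{\tau(j)}-a_j-a_{\tau(1)}+a_1\in\mathbf F_p,$$
and $a_j$ occurs here with coefficient $-1$. In each case $(a_1,\dots,a_m)$ lies on one of finitely many affine hyperplanes. So for general $a_j$ the isotropy group is $C$. ∎

*Proof of Theorem 1.3:* i) A non-zero submodule of $V$ is a sum of weight spaces and is stable under $\mathfrak{sl}_n$. A non-scalar diagonal matrix has a non-zero bracket with some root vector. Hence the submodule contains a root vector. Then it contains all of them, by the action of $S_n$, and also their brackets, which span $\mathfrak a$. So $V$ is irreducible.

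For $x\in\mathfrak t$ let $F_x\subset\mathfrak{sl}_n$ be the set of matrices with the same characteristic polynomial as $x$. It is irreducible of dimension $n^2-n$ and is a finite union of orbits. By Lemma 6.1 we have $\dim V/\!/G=n-2$, and the fibers of $\pi$ are the images of the sets $F_x$ in $V$. The map $F_x\to V$ has finite fibers, since only finitely many translations preserve the set of entries of $x$. Thus all fibers of $\pi$ have dimension $n^2-n$ and the stated properties.

ii) Suppose that $f_1,\dots,f_r\in k[V]^G$ separate the fibers of $\pi$. By Lemma 6.1 they separate the $S_n$-orbits in $\mathfrak a$. Let $Z\subset\mathfrak a\times\mathfrak a$ be the subscheme defined by the equations $f_i(x)=f_i(x')$. As a set, $Z$ is the union of the graphs of the elements of $S_n$. So $Z$ has dimension $r$ and is a complete intersection.

By Hartshorne's theorem [Ha], the spectrum of a local ring of a complete intersection cannot be disconnected by removing a closed subset of codimension at least two. Consider the point $(v,v)$, with $v$ as in Lemma 6.2. The irreducible components of $Z$ through it are the graphs of the $p$ elements of $C$. Any two of them meet in the diagonal of $\mathfrak a^C$, which has dimension $m\le r-2$. Removing this diagonal disconnects $Z$ locally at $(v,v)$, a contradiction.

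In particular $k[V]^G$ is not generated by $r$ elements, so $V$ is not cofree.

iii) By Lemmas 6.1 and 6.2, the completed local ring of $V/\!/G$ at $\pi(v)$ is that of $\mathfrak a/C$ at the image of $v$. Translation by $v$ commutes with $C$, so this is also the completion of $k[\mathfrak a]^C$ at the origin. By a theorem of Ellingsrud and Skjelbred [ES], for a linear action of a cyclic $p$-group in characteristic $p$ one has
$$\operatorname{depth}k[\mathfrak a]^C=\min(\dim\mathfrak a^C+2,\ \dim\mathfrak a).$$
In our case this equals $m+2$.

Finally, write $k[V]^G$ as a quotient of a graded polynomial ring. Projective dimension does not increase under localization. So, by the Auslander–Buchsbaum formula, the depth of $k[V]^G$ at the vertex is at most its depth at $\pi(v)$. ∎
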